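\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\act}{\leftharpoonup}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
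\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}

\begin{document}

\title[The \c{S}tefan spectral sequence and Gerstenhaber algebras]{The \c{S}tefan spectral sequence of any comodule algebra is a spectral sequence of Gerstenhaber algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be any Hopf algebra over a field and $B$ any right $H$-comodule algebra. There is a Grothendieck spectral sequence
$\rmH^p(H,\Ext^q_{B^e}(B\ot H,N))\Rightarrow\HH^{p+q}(B,N)$,
which is \c{S}tefan's when $B$ is a flat Galois extension of its coinvariants. We prove that it is always multiplicative, and that for $N=B$ it is a spectral sequence of Gerstenhaber algebras, with a bracket of bidegree $(-1,0)$. Both operations are computed on the second page.

This strengthens a theorem of Liu, Nie, Zhou and Zhu, which concerns products only and assumes a faithfully flat Galois extension and a bijective antipode. The proof uses the Hochschild--Serre filtration and a Morita equivalence between $B$ and a left flat Galois extension of linear categories.
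\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $H$ be a Hopf algebra over a field $\bfk$, let $B$ be a right $H$-comodule algebra with coinvariant subalgebra $A$, and let $N$ be a $B$-bimodule. When $B/A$ is Galois and flat on both sides, \c{S}tefan \cite{Ste95} related the Hochschild cohomologies of $A$ and $B$ by a spectral sequence
\begin{equation}\label{eq:Stefan}
\rmE_2^{p,q}=\rmH^p(H,\HH^q(A,N))\Longrightarrow\HH^{p+q}(B,N).
\end{equation}
The classical spectral sequences of group extensions and Lie algebra extensions arise in this way.

Products in \eqref{eq:Stefan} have been studied by several authors. Multiplicative spectral sequences of this form were obtained for crossed products by Carboni, Guccione, Guccione and Valqui \cite{CGGV}, building on \cite{GG}, and for smash products by Negron \cite{Neg15}. Liu, Ren and Wang \cite{LRW} treated cup products for semisimple $H$. Herscovich and Solotar \cite{HSo} extended \eqref{eq:Stefan} to Galois extensions of linear categories that are flat on both sides, and their paper also states that the sequence is multiplicative. We do not use that statement, and we claim no priority for multiplicativity in that case. Most recently, Liu, Nie, Zhou and Zhu \cite[Theorem 5.7]{LNZZ} proved that \eqref{eq:Stefan} is a functorial multiplicative convergent spectral sequence if $B/A$ is faithfully flat and the antipode is bijective. To our knowledge, no earlier work puts a bracket on its pages.

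The aim of this paper is to incorporate the Gerstenhaber bracket and to remove all hypotheses on $H$ and $B$. The target $B\ot H$ of the Galois map is a $B$-bimodule for every comodule algebra. The groups $\calH^q(N)=\Ext^q_{B^e}(B\ot H,N)$, which are Brzezi\'nski's entwined cohomology groups \cite{Brz}, are $H$-modules, and there is always a Grothendieck spectral sequence
\begin{equation}\label{eq:general}
\rmE_2^{p,q}=\rmH^p(H,\calH^q(N))\Longrightarrow\HH^{p+q}(B,N).
\end{equation}
For a flat Galois extension it is \eqref{eq:Stefan}.

In Section~\ref{sec:filtration} we filter Hochschild cochains by the number of arguments outside a subalgebra, and show that this always gives a spectral sequence of Gerstenhaber algebras. The filtration goes back to Hochschild and Serre \cite{HS53}, and is used for algebras in \cite{GG,CGGV,Kay}. The homotopies we need are those of Gerstenhaber and Voronov \cite{GV}. Brackets of bidegree $(-1,0)$ occur in a similar way in the spectral sequences of multiplicative operads \cite{Sak}.

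Section~\ref{sec:Galois} constructs \eqref{eq:general} and shows that every comodule algebra is Morita equivalent to a left flat Galois extension of linear categories (Proposition~\ref{prop:Morita}). The models for this step are the duality theorem of Blattner and Montgomery \cite{BM} and the covering attached to a group grading \cite{CM}.

Section~\ref{sec:first} contains the main computation. For a Galois extension with $\Tor^A_{>0}(B,B)=0$, we determine the first page of the filtration together with its product and bracket (Theorem~\ref{thm:formulas}). The bracket formula is a graded analogue of Kowalzig's construction for braided commutative Yetter--Drinfeld algebras \cite{Kow}. For finite-dimensional $H$, Negron \cite{Neg19} showed that $\HH^*(A,A\#H)$ is such an algebra.

In Section~\ref{sec:main} we compare the filtration with \eqref{eq:general} and obtain the main result. The terminology is recalled in Definition~\ref{def:ss}.

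\begin{theorem}[Theorem~\ref{thm:main}]
Let $H$ be any Hopf algebra and $B$ any right $H$-comodule algebra. Then \eqref{eq:general} is a functorial multiplicative convergent spectral sequence. For $N=B$ it is a spectral sequence of Gerstenhaber algebras converging to the Gerstenhaber algebra $\HH^*(B)$. In particular, both assertions hold for \eqref{eq:Stefan} whenever $B/A$ is Galois and flat on one side.
\end{theorem}

We end with an application to finite generation and with examples. One of them shows that the bidegree $(-1,0)$ cannot be improved. As with the product, the bracket on $\rmE_\infty$ records only the leading term of the bracket on $\HH^*(B)$. For semisimple $H$, for instance, this term is zero.

Unadorned $\ot$ and $\Hom$ are over $\bfk$. We write $\Delta(h)=h_{(1)}\ot h_{(2)}$ and $\rho(b)=b_{(0)}\ot b_{(1)}$, omitting summation signs. For a string $\bb=(b_1,\dots,b_p)$, put $|\bb|=b_1\cdots b_p$, the empty product being $1$. Sweedler indices on a string apply to each entry.

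\section{The Hochschild--Serre filtration}\label{sec:filtration}

\subsection{Products and brackets on Hochschild cochains}

We shall need algebras with several objects, that is, small $\bfk$-linear categories \cite{Mit}. In Sections~\ref{sec:filtration}--\ref{sec:first}, except in Subsection~\ref{sub:Morita}, an algebra may have several objects, with the following conventions.

We write $B(i,j)$ for the morphisms from $j$ to $i$. A subalgebra has the same objects as $B$, and all strings are composable. A $0$-cochain is a family $m=(m_i\in N(i,i))$, and $bm$ and $mb$ involve the only component that fits. For a vector space $V$, the bimodules $N\ot V$ and $\Hom(V,N)$ are formed componentwise. All formulas are then the same as for one object.

If $(Y,\partial)$ is a chain complex and $I$ is a cochain complex, we give $\Hom(Y,I)$ the differential
\begin{equation}\label{eq:sign}
df=d_If-(-1)^{|f|}f\partial .
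\end{equation}
Thus the Hochschild complex $C^n(B,N)=\Hom(B^{\ot n},N)$ has differential $d=(-1)^{n+1}\delta$, where $\delta$ is the classical coboundary. For $f\in C^m(B,M)$ and $g\in C^n(B,N)$, the exterior product is
\[
(f\cdot g)(b_1,\dots,b_{m+n})=(-1)^{mn}f(b_1,\dots,b_m)\ot_Bg(b_{m+1},\dots,b_{m+n}).
\]
It is associative and unital, and it satisfies the Leibniz rule. For $M=N=B$, put
\begin{gather*}
(f\circ g)(b_1,\dots,b_{m+n-1})=\sum_{i=1}^m(-1)^{(i-1)(n-1)}f(b_1,\dots,b_{i-1},g(b_i,\dots,b_{i+n-1}),\dots),\\
[f,g]=f\circ g-(-1)^{(m-1)(n-1)}g\circ f .
\end{gather*}
For $e\in C^l(B,B)$, the brace $e\{f,g\}$ is a signed sum of the cochains obtained by inserting $f$ and $g$, in this order, into two arguments of $e$. By \cite[Sections 1.2 and 2]{GV}, $C^*(B,B)[1]$ is a differential graded Lie algebra, and
\begin{align}
f\cdot g-(-1)^{mn}g\cdot f&=\pm d(f\circ g)\pm df\circ g\pm f\circ dg,\label{eq:comm}\\
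[e,f\cdot g]-[e,f]\cdot g-(-1)^{(l-1)m}f\cdot[e,g]&=\pm d(e\{f,g\})\pm(de)\{f,g\}\pm e\{df,g\}\pm e\{f,dg\}.\label{eq:Poisson}
\end{align}
The signs on the right will not matter. Recall that a Gerstenhaber algebra is a graded algebra with a Lie bracket of degree $-1$ in which the left-hand sides of \eqref{eq:comm} and \eqref{eq:Poisson} vanish.

\subsection{Spectral sequences of Gerstenhaber algebras}

\begin{definition}\label{def:ss}
Let $(\rmE_r(N))_{r\ge2}$ be a spectral sequence converging to $\HH^*(B,N)$, naturally in $N$.
\begin{itemize}
\item[(a)] Following \cite[Section 1.2]{LNZZ}, it is a \textbf{functorial multiplicative convergent spectral sequence} if it has natural, associative and unital products
\[
\rmE_r^{p,q}(M)\ot\rmE_r^{p',q'}(N)\longrightarrow\rmE_r^{p+p',q+q'}(M\ot_BN)
\]
with the following properties. Each $d_r$ satisfies the Leibniz rule, each product induces the next, the exterior product on $\HH^*$ is filtered, and $\rmE_\infty\cong\gr\HH^*$ preserves products.
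\item[(b)] Given such products, $\rmE_r(B)$ is a \textbf{spectral sequence of Gerstenhaber algebras} converging to $\HH^*(B)$ if there are also brackets
\[
\rmE_r^{p,q}(B)\ot\rmE_r^{p',q'}(B)\longrightarrow\rmE_r^{p+p'-1,q+q'}(B)
\]
with the following properties. Each $\rmE_r(B)$, $2\le r\le\infty$, is a Gerstenhaber algebra for the total degree, $d_r$ is a derivation of the bracket, and each bracket induces the next. Moreover $[F^p,F^{p'}]\subseteq F^{p+p'-1}$ in $\HH^*(B)$, and $\rmE_\infty\cong\gr\HH^*(B)$ preserves brackets.
\end{itemize}
\end{definition}

Let $A$ be any subalgebra of $B$. Define $F^pC^n(B,N)$ to be the space of cochains that vanish on every string with fewer than $p$ entries outside $A$. Each summand of $\delta f(\bb)$ evaluates $f$ on a string with no more entries outside $A$ than $\bb$ has. So $F^p$ is a subcomplex. Since $F^0C^n=C^n$ and $F^{n+1}C^n=0$, we obtain a first quadrant spectral sequence converging to $\HH^*(B,N)$. We call it the \textbf{Hochschild--Serre spectral sequence} of $B/A$.

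\begin{theorem}\label{thm:HS}
For every subalgebra $A\subseteq B$, the Hochschild--Serre spectral sequence satisfies both parts of Definition~\ref{def:ss}. The product and the bracket are induced by operations on $\rmE_1$ for which $d_1$ is a derivation.
\end{theorem}

\begin{proof}
If $f\in F^p$ and $f(\bb)\ne0$, then at least $p$ entries of $\bb$ lie outside $A$. The value of an inserted cochain occupies a single argument. Counting entries therefore gives
\begin{equation}\label{eq:estimates}
F^p\cdot F^{p'}\subseteq F^{p+p'},\qquad F^p\circ F^{p'}\subseteq F^{p+p'-1},\qquad F^{p''}\{F^p,F^{p'}\}\subseteq F^{p+p'+p''-2}.
\end{equation}
Write $Z_r^p=F^p\cap d^{-1}F^{p+r}$, so that $\rmE_r^p=Z_r^p/(Z_{r-1}^{p+1}+dZ_{r-1}^{p-r+1})$. By \eqref{eq:estimates} and the two Leibniz rules,
\[
Z_r^p\cdot Z_r^{p'}\subseteq Z_r^{p+p'},\qquad[Z_r^p,Z_r^{p'}]\subseteq Z_r^{p+p'-1},
\]
and both operations pass to the quotients, as for any filtered pairing of complexes \cite[Theorem 2.14]{McC}. This proves every assertion except graded commutativity and the Poisson identity. It suffices to check these on $\rmE_2$, since later pages are subquotients.

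Suppose that $c\in Z_2^s$ has the form $du+v$ with $u\in F^{s-1}$ and $v\in F^{s+1}$. Then $du=c-v\in F^s$ and $dv=dc\in F^{s+2}$. Hence $u\in Z_1^{s-1}$ and $v\in Z_1^{s+1}$, so $c$ is zero in $\rmE_2^s$.

Now take $f\in Z_2^p$, $g\in Z_2^{p'}$ and $e\in Z_2^{p''}$. By \eqref{eq:estimates}, the left side of \eqref{eq:comm} has this form with $s=p+p'$. The left side of \eqref{eq:Poisson} has this form with $s=p+p'+p''-1$.
\end{proof}

\section{Comodule algebras and Hopf Galois extensions}\label{sec:Galois}

From now on, $B$ is a right $H$-comodule algebra and $A=B^{\mathrm{co}H}$. For several objects this means that each $B(i,j)$ is a comodule and that composition and identities are colinear.

\subsection{The spectral sequence of a comodule algebra}

Let $\Omega_B$ be $B\ot H$ with the actions
\[
b'(b\ot h)b''=b'bb''_{(0)}\ot hb''_{(1)},\qquad g(b\ot h)=b\ot gh\quad(g\in H).
\]
The left $H$-action commutes with the $B$-bimodule structure. Thus
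\[
G(N)=\Hom_{B^e}(\Omega_B,N)\qquad\text{and}\qquad\calH^q(N)=R^qG(N)=\Ext^q_{B^e}(\Omega_B,N)
\]
are right $H$-modules. For a right $H$-module $X$ we have
\[
\Hom_H(X,G(N))=\Hom_{B^e}(X\ot_H\Omega_B,N).
\]
Since $\Omega_B$ is free over $H$, the functor $G$ preserves injectives. Since $\bfk\ot_H\Omega_B=B$, we have $\Hom_H(\bfk,G(N))=\HH^0(B,N)$. We define \eqref{eq:general} to be the Grothendieck spectral sequence of this composition \cite[Theorem 5.8.3]{Wei}, where $\rmH^p(H,-)=\Ext^p_H(\bfk,-)$.

\subsection{Galois extensions}

The extension $B/A$ is \textbf{Galois} if the $B$-bimodule map
\[
\beta:B\ot_AB\longrightarrow\Omega_B,\qquad b\ot b'\longmapsto bb'_{(0)}\ot b'_{(1)},
\]
is bijective. In that case $f\mapsto f(1\ot1)$ identifies $G(N)$ with $N^A=\HH^0(A,N)$. The action becomes the usual one, $m\act h=\sum l_imr_i$, where $\beta^{-1}(1\ot h)=\sum l_i\ot r_i$. Applying $f$ to $(1\ot1)b=b_{(0)}\ot b_{(1)}$ gives
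\begin{equation}\label{eq:exchange}
mb=b_{(0)}(m\act b_{(1)})\qquad(m\in N^A,\ b\in B).
\end{equation}

We call $B/A$ \textbf{Tor-independent} if $\Tor_q^A(B,B)=0$ for all $q>0$. Flatness on either side implies this. Let $P$ be the two-sided bar resolution of $A$, so that $C^*(A,N)=\Hom_{A^e}(P,N)$.

\begin{lemma}\label{lem:Tor}
The extension $B/A$ is Tor-independent if and only if $\HH^q(A,I)=0$ for all $q>0$ and all injective $B$-bimodules $I$.
\end{lemma}

\begin{proof}
We have $C^*(A,I)=\Hom_{B^e}(B\ot_AP\ot_AB,I)$. Hence $\HH^q(A,I)=\Hom_{B^e}(\Tor_q^A(B,B),I)$, and there are enough injectives.
\end{proof}

So for a Galois extension, Tor-independence is exactly the condition for $\HH^*(A,-)$ to be the derived functor of $G$. If it holds and $N\to I$ is an injective resolution over $B^e$, there are quasi-isomorphisms
\begin{equation}\label{eq:zigzag}
C^*(A,N)\longrightarrow C^*(A,I)\longleftarrow I^A=G(I).
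\end{equation}
They identify $\HH^q(A,N)$ with $\calH^q(N)$ and define its $H$-action. In the flat case \eqref{eq:general} is then the spectral sequence \eqref{eq:Stefan} constructed in \cite[Theorem 3.3]{Ste95}.

\subsection{Reduction to a left flat Galois extension}\label{sub:Morita}

In this subsection $B$ has one object. Let $\wh B$ be the linear category whose objects are the finite-dimensional right $H$-comodules, one from each isomorphism class, with
\[
\wh B(V,W)=V\ot B\ot W^*=\Hom(W,V\ot B).
\]
Composition is matrix multiplication. Make $W^*$ a comodule by the rule $\xi_{(0)}(w)\xi_{(1)}=\xi(w_{(0)})S(w_{(1)})$, where $S$ is the antipode. The antipode axioms say that evaluation $W^*\ot W\to\bfk$ and coevaluation $\bfk\to W\ot W^*$ are colinear. Hence the tensor product coaction makes $\wh B$ a comodule algebra with several objects. Its coinvariants are
\[
\wh A(V,W)=\Hom^H(W,V\ot B).
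\]
In particular $\wh B(\bfk,\bfk)=B$ and $\wh A(\bfk,\bfk)=A$. For a $B$-bimodule $N$, put $\wh N(V,W)=V\ot N\ot W^*$.

\begin{proposition}\label{prop:Morita}
Let $B$ be any right $H$-comodule algebra.
\begin{itemize}
\item[(a)] The extension $\wh B/\wh A$ is Galois, and $\wh B$ is flat as a left $\wh A$-module.
\item[(b)] The functor $N\mapsto\wh N$ is a monoidal equivalence of bimodule categories. It identifies the spectral sequences \eqref{eq:general} for $(B,N)$ and $(\wh B,\wh N)$.
\item[(c)] Restriction $C^*(\wh B,\wh N)\to C^*(B,N)$ is a quasi-isomorphism. It preserves exterior products and, for $N=B$, brackets.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $C\subseteq H$ be a finite-dimensional subcoalgebra, with basis $(c_i)$ and dual basis $(c^i)$. Regard the left regular module $C^*$ as a right $C$-comodule. Its generator $\epsilon=\epsilon|_C$ satisfies $\rho(\epsilon)=\sum c^i\ot c_i$.

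Let $Y$ be an $H$-comodule. Since $C^*$ is free of rank one over itself, evaluation at $\epsilon$ identifies $\Hom^H(C^*,Y)$ with $Y_C=\rho^{-1}(Y\ot C)$. Moreover, $Y$ is the directed union of the $Y_C$.

Apply this to $Y=U\ot B=\wh B(U,\bfk)$, and put $\pi_C=\epsilon\ot1\in\wh B(C^*,\bfk)$. We find that $x\mapsto x\pi_C$ embeds the representable left module $\wh A(-,C^*)$ in $\wh B(-,\bfk)$, and that $\wh B(-,\bfk)$ is the directed union of the images. Thus $\wh B(-,\bfk)$ is flat, and
\[
\wh B(V,-)\ot_{\wh A}\wh B(-,\bfk)=\varinjlim_C\wh B(V,C^*).
\]
On the term indexed by $C$, the Galois map is
\[
\Hom(C^*,V\ot B)\longrightarrow V\ot B\ot H,\qquad x\longmapsto\beta(x\ot\pi_C)=\sum x(c^i)\ot c_i.
\]
This is a bijection onto $V\ot B\ot C$. Passing to the limit, $\beta$ is bijective at $(V,\bfk)$.

In $\wh B$, every object $W$ is a direct sum of $\dim W$ copies of $\bfk$. Hence $\wh B(-,W)$ is flat, and the $\wh B$-bimodule map $\beta$ is bijective at every $(V,W)$.

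(b) By the same direct sum decomposition, evaluation at $(\bfk,\bfk)$ is an equivalence of bimodule categories with quasi-inverse $N\mapsto\wh N$. Matrix multiplication gives $\wh M\ot_{\wh B}\wh N\cong\wh{M\ot_BN}$. Evaluation sends $\Omega_{\wh B}$ to $\Omega_B$, together with its $H$-action, so it identifies the two functors $G$.

(c) Evaluation sends the bar resolution of $\wh B$ to a projective resolution of $B$. This resolution contains the bar resolution of $B$, and the inclusion lifts the identity. Restriction is induced by that inclusion, so it is a quasi-isomorphism. It visibly commutes with $\cdot$ and $\circ$.
\end{proof}

\section{The first page with its product and bracket}\label{sec:first}

Throughout this section $B/A$ is a Tor-independent Galois extension, possibly with several objects, and $\rmE_r$ is its Hochschild--Serre spectral sequence. Let $\bar B$ be the $A$-bimodule $\operatorname{coker}(A\to B)$, and let $\bar H=H/\bfk1$.

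\subsection{An isomorphism of complexes}

For an $A$-bimodule $Y$, consider the complex of projective $A$-bimodules
\[
X_p(Y)=P\ot_AY\ot_AP\ot_A\cdots\ot_AY\ot_AP.
\]
It has $p$ copies of $Y$, and its copies of $P$ are numbered $0,\dots,p$. Put
\[
K^p(N)=\Hom_{A^e}(X_p(B),N),\qquad\bar K^p(N)=\Hom_{A^e}(X_p(\bar B),N)\subseteq K^p(N).
\]
An element of degree $q$ in $K^p(N)$ is a multilinear function on \emph{words}. A word consists of $p$ \emph{marked} letters from $B$ and $q$ \emph{unmarked} letters from $A$, in any order. The function lies in $\bar K^p(N)$ if it vanishes whenever a marked letter belongs to $A$. Below, $\bb,\bb',\bc$ denote strings of marked letters and $\ba,\ba'$ denote strings of unmarked letters.

Let $\sigma(w)$ be the number of pairs in a word $w$ formed by an unmarked letter and a marked letter to its right. For $f\in F^pC^{p+q}(B,N)$, put
\[
\wt f(w)=(-1)^{\sigma(w)}f(w).
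\]

\begin{lemma}\label{lem:gr}
The map $f\mapsto\wt f$ is an isomorphism of complexes $\gr^pC^{p+*}(B,N)\cong\bar K^p(N)$. The same holds when $N$ is a bounded below complex of bimodules.
\end{lemma}

\begin{proof}
Bijectivity is seen by choosing a linear complement of $A$ in $B$. Now evaluate $df$ on a word with $p$ marked letters. A face that multiplies two marked letters, or moves a marked letter out to the coefficients, contributes zero because $f\in F^p$.

Every other face is a face of some copy of $P$, say copy $j$. Its sign in the bar resolution of $B$ is $(-1)^j$ times its sign in $X_p$, and it lowers $\sigma$ by $p-j$. The resulting constant sign $(-1)^p$ cancels the effect in \eqref{eq:sign} of shifting the degree by $p$.
\end{proof}

Define $\Psi:\Hom(H^{\ot p},C^*(A,N))\to K^p(N)$ by
\[
\Psi\phi(\bb\,\ba)=|\bb_{(0)}|\,\phi(\bb_{(1)})(\ba),
\]
and by $\Psi\phi=0$ on words of any other shape. It sends $\Hom(\bar H^{\ot p},C^*(A,N))$ into $\bar K^p(N)$.

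\begin{proposition}\label{prop:Psi}
Both $\Psi$ and its restriction $\Hom(\bar H^{\ot p},C^*(A,N))\to\bar K^p(N)$ are natural homotopy equivalences, also when $N$ is a bounded below complex. Consequently
\begin{equation}\label{eq:E1}
\rmE_1^{p,q}(N)\cong\Hom(\bar H^{\ot p},\HH^q(A,N)),
\end{equation}
and the map $\rmE_1^{p,q}(N)\to\rmH^q(K^p(N))$ is injective.
\end{proposition}

\begin{proof}
Under $\beta$, the map $B\ot_AA\to B\ot_AB$ becomes the injection $b\mapsto b\ot1$. Hence $B\ot_A\bar B\cong B\ot\bar H$, and the long exact sequence gives $\Tor^A_{>0}(B,\bar B)=0$.

Let $(Y,V)$ be either $(B,H)$ or $(\bar B,\bar H)$. The augmentation of $P$ followed by $\beta$ is then a quasi-isomorphism of complexes of $(B,A)$-bimodules
\[
B\ot_AP\ot_AY\longrightarrow B\ot V.
\]
It remains one after applying $-\ot_AX_{p-1}(Y)$, since $X_{p-1}(Y)$ is a nonnegative complex of projective left $A$-modules. By induction we obtain a quasi-isomorphism
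\[
B\ot_AX_p(Y)\longrightarrow(B\ot_AP)\ot V^{\ot p}.
\]
Both sides are nonnegative complexes of projective $(B,A)$-bimodules, so this is a homotopy equivalence. Applying $\Hom_{B\ot A^{\mathrm{op}}}(-,N)$ gives exactly $\Psi$ or its restriction.

The isomorphism \eqref{eq:E1} now follows from Lemma~\ref{lem:gr}. The last map is identified with the inclusion of $\Hom(\bar H^{\ot p},\HH^q(A,N))$ in $\Hom(H^{\ot p},\HH^q(A,N))$.
\end{proof}

Let $L$ be the normalized bar resolution of the trivial right $H$-module. Then $\Hom_H(L_p,X)=\Hom(\bar H^{\ot p},X)$, and composition with the boundary of $L$ is
\[
\delta_H\phi(h_1,\dots,h_{p+1})=\epsilon(h_1)\phi(h_2,\dots)+\sum_{i=1}^p(-1)^i\phi(\dots,h_ih_{i+1},\dots)+(-1)^{p+1}\phi(h_1,\dots,h_p)\act h_{p+1}.
\]

\begin{proposition}\label{prop:compare}
Let $N\to I$ be an injective resolution over $B^e$, and filter $\Hom_H(L,I^A)$ by the degree in $L$. There are filtered chain maps
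\[
C^*(B,N)\longrightarrow C^*(B,I)\xleftarrow{\ \Psi_0\ }\Hom_H(L,I^A)
\]
that induce isomorphisms on $\rmE_1$. Under \eqref{eq:E1} we have $d_1=(-1)^{p+q+1}\delta_H$. In particular, $\rmE_2^{p,q}(N)=\rmH^p(H,\HH^q(A,N))$.
\end{proposition}

\begin{proof}
The first map is a quasi-isomorphism on each $\gr^p$ by Lemma~\ref{lem:gr}, because $X_p(\bar B)$ consists of projective bimodules.

For $\phi:\bar H^{\ot p}\to I^A$, put $\Psi_0\phi(\bb)=|\bb_{(0)}|\phi(\bb_{(1)})$. This vanishes when an entry of $\bb$ lies in $A$, so it belongs to $F^p$. We have $\delta\Psi_0=\Psi_0\delta_H$ face by face: use the counit for the first face, multiplicativity of $\rho$ for the inner faces, and \eqref{eq:exchange} for the last face. Also $\Psi_0$ commutes with $d_I$, so it is a chain map.

On $\gr^p$, the map $\Psi_0$ is the composite of $\Psi$ with the map induced by $I^A\to C^*(A,I)$. It is a quasi-isomorphism by \eqref{eq:zigzag} and Proposition~\ref{prop:Psi}. By naturality of $\Psi$, the resulting identification of $\rmE_1(N)$ is \eqref{eq:E1}. The formula for $d_1$ can therefore be read off in $\Hom_H(L,I^A)$.
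\end{proof}

\subsection{Computing the product and the bracket}

Write $Z^s(A,M)$ for the space of Hochschild $s$-cocycles. For $B$-bimodules $M$ and $N$, the exterior product over $A$ followed by $M\ot_AN\to M\ot_BN$ gives a product
\begin{equation}\label{eq:fibre}
\HH^s(A,M)\ot\HH^t(A,N)\longrightarrow\HH^{s+t}(A,M\ot_BN),
\end{equation}
again denoted by a dot.

The next lemma moves a block of unmarked letters past a block of marked letters. It is the key to both formulas.

\begin{lemma}\label{lem:move}
Let $\Theta:H^{\ot i}\ot H^{\ot j}\to Z^s(A,M)\ot Z^t(A,N)$ be linear. Define $T_\Theta\in K^{i+j}(M\ot_BN)$ on words $\bb\,\ba\,\bc\,\ba'$, with blocks of lengths $i,s,j,t$, by
\[
T_\Theta(\bb\,\ba\,\bc\,\ba')=(-1)^{st}\sum|\bb_{(0)}|\,\xi(\ba)\,|\bc_{(0)}|\ot_B\eta(\ba'),
\qquad\text{where }\sum\xi\ot\eta=\Theta(\bb_{(1)},\bc_{(1)}).
\]
Let it vanish on all other words. Then $T_\Theta$ is a cocycle. Under $\Psi$, its class corresponds to the map
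\[
(\bh,\bg)\longmapsto\sum\bigl([\xi]\act|\bg_{(1)}|\bigr)\cdot[\eta],
\qquad\text{where }\sum\xi\ot\eta=\Theta(\bh,\bg_{(2)}).
\]
\end{lemma}

\begin{proof}
For $j=0$ this is the definition of $\Psi$. Assume $j>0$.

\textbf{Step 1}: one marked letter. Define $R:C^*(A,M)\to K^1(M)$ by $R\xi(\ba\,c)=\xi(\ba)c$, and by zero on other words. It is induced by the augmentation $X_1(B)\to P\ot_AB$, so it is a chain map, natural in $M$. We claim that
\begin{equation}\label{eq:R}
R_*x=\Psi_*(h\mapsto x\act h)\qquad\text{for all }x\in\HH^s(A,M).
\end{equation}
Take an injective resolution $M\to I$ over $B^e$. Since $K^1(M)\to K^1(I)$ is a quasi-isomorphism, we may check \eqref{eq:R} in $K^1(I)$. By \eqref{eq:zigzag}, $x$ is represented there by a cocycle $z\in I^A$. The two sides are then represented by $c\mapsto zc$ and $c\mapsto c_{(0)}(z\act c_{(1)})$. These are equal by \eqref{eq:exchange}.

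Choose cocycles $\xi^h$ representing $[\xi]\act h$, bilinearly in $\xi\in Z^s(A,M)$ and $h\in H$. Put $R'\xi=\Psi(h\mapsto\xi^h)$. By \eqref{eq:R}, there is a linear map $U_0:Z^s(A,M)\to K^1(M)$ such that $R\xi-R'\xi=d(U_0\xi)$.

\textbf{Step 2}: the general case. We construct a chain map of $A$-bimodules
\[
\pi:X_{i+j}(B)\longrightarrow\bigl(B\ot_AX_1(B)\ot_AP\bigr)\ot H^{\ot i}\ot H^{\ot j}.
\]
Apply the augmentation to all copies of $P$ except copies $i$ and $i+j$. Apply the deconcatenation diagonal $P\to P\ot_AP$ to copy $i+j$. Finally apply $\bb\mapsto|\bb_{(0)}|\ot\bb_{(1)}$ to the two resulting factors $B^{\ot_Ai}$ and $B^{\ot_Aj}$.

For a homogeneous linear map $U:Z^s(A,M)\to K^1(M)$, let $U^\Theta$ be the composite of $\pi$ with
\[
(b\ot w\ot u)\ot\bh\ot\bg\longmapsto(-1)^{t\deg w}\sum b\,(U\xi)(w)\ot_B\eta(u),
\qquad\sum\xi\ot\eta=\Theta(\bh,\bg).
\]
Since $\pi$ is a chain map and each $\eta$ is a cocycle, $d(U^\Theta)=(d\circ U)^\Theta$. Thus $R^\Theta$ and $(R')^\Theta$ are cocycles whose difference is $d(U_0^\Theta)$.

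By construction $R^\Theta=T_\Theta$. The cochain $(R')^\Theta$ is supported on the words $\bb\,\bc\,\ba\,\ba'$, where its value is
\[
(-1)^{st}\sum|\bb_{(0)}|\,|\bc_{(0)}|\;\xi^{|\bc_{(1)}|}(\ba)\ot_B\eta(\ba'),
\qquad\sum\xi\ot\eta=\Theta(\bb_{(1)},\bc_{(2)}).
\]
This is $\Psi$ applied to a cocycle-valued lift of the map in the statement.
\end{proof}

To state the bracket formula, regard $B\ot H$ and $\Hom(H,B)$ as $B$-bimodules through $B$ alone. Then $\rho:B\to B\ot H$ is $A$-bilinear, and
\[
\ev:(B\ot H)\ot_B\Hom(H,B)\longrightarrow B,\qquad(b\ot h)\ot\chi\longmapsto b\chi(h),
\]
is $B$-bilinear. For $y\in\HH^t(A,B)$, $g\in H$ and $\chi\in\Hom(H,\HH^q(A,B))=\HH^q(A,\Hom(H,B))$, we define
\begin{equation}\label{eq:notation}
(y_{(0)}\act g)\cdot\chi(y_{(1)}):=\ev_*\bigl((\rho_*y\act g)\cdot\chi\bigr)\in\HH^{t+q}(A,B).
\end{equation}
If $\HH^t(A,B\ot H)=\HH^t(A,B)\ot H$, for instance when $\dim H<\infty$, the left side has its literal meaning with $\rho_*y=y_{(0)}\ot y_{(1)}$.

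\begin{theorem}\label{thm:formulas}
Use the identification \eqref{eq:E1}, and let $\phi\in\rmE_1^{p,q}(M)$ and $\psi\in\rmE_1^{p',q'}(N)$.
\begin{itemize}
\item[(a)] The product is
\[
(\phi\cdot\psi)(\bh,\bg)=(-1)^{p(p'+q')}\bigl(\phi(\bh)\act|\bg_{(1)}|\bigr)\cdot\psi(\bg_{(2)}).
\]
The map \eqref{eq:fibre} is $H$-linear. Thus, up to the displayed Koszul sign, the product on $\rmE_2$ is the cup product of $H$ followed by \eqref{eq:fibre}.
\item[(b)] For $M=N=B$, the bracket is $[\phi,\psi]=\phi\circ\psi-(-1)^{(p+q-1)(p'+q'-1)}\psi\circ\phi$, where
\begin{gather*}
\phi\circ\psi=\sum_{i=1}^p(-1)^{(i-1)(p'-1)+(p+q-1)q'}\,\phi\diamond_i\psi,\\
(\phi\diamond_i\psi)(\bh,\bg,\bh')=\bigl(y_{(0)}\act|\bh'_{(1)}|\bigr)\cdot\phi\bigl(\bh,\,|\bg_{(1)}|y_{(1)},\,\bh'_{(2)}\bigr),\qquad y=\psi(\bg_{(2)}).
\end{gather*}
Here $\bh,\bg,\bh'$ have lengths $i-1,p',p-i$, and the last line is read by \eqref{eq:notation}.
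\end{itemize}
\end{theorem}

\begin{proof}
Lift $\phi$ and $\psi$ to cocycle-valued maps on $\bar H^{\ot p}$ and $\bar H^{\ot p'}$, denoted by the same letters. Choose $f\in F^p$ and $g\in F^{p'}$ with $\wt f=\Psi\phi$ and $\wt g=\Psi\psi$. By the injectivity in Proposition~\ref{prop:Psi}, we may compute in the cohomology of $K$.

(a) On a word with $p+p'$ marked letters, $f\cdot g$ vanishes unless $f$ receives exactly $p$ of them. So $\wt{f\cdot g}$ is supported on words $w=\bb\,\ba\,\bc\,\ba'$ with blocks of lengths $p,q,p',q'$. For these $\sigma(w)=qp'$, and
\[
(p+q)(p'+q')+qp'\equiv p(p'+q')+qq'\pmod2.
\]
Hence $\wt{f\cdot g}=(-1)^{p(p'+q')}T_{\phi\ot\psi}$, and Lemma~\ref{lem:move} gives the formula.

For $x\in\rmE_1^{0,q}$ we have $d_1x(h)=(-1)^q(x\act h-\epsilon(h)x)$. Substitute this and the product formula into $d_1(x\cdot y)=d_1x\cdot y+(-1)^qx\cdot d_1y$, with $y\in\rmE_1^{0,q'}$. The result is $(x\cdot y)\act h=(x\act h_{(1)})\cdot(y\act h_{(2)})$.

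(b) Evaluate $f\circ g$ on a word with $p+p'-1$ marked letters. A term $f(w_1,g(w_2),w_3)$ vanishes unless $w_2$ has exactly $p'$ marked letters. Indeed, with fewer we have $g(w_2)=0$, and with more $f$ receives at most $p-1$ entries outside $A$.

Regard $g(w_2)$ as a marked letter. By the choice of $f$ and $g$, a nonzero term has $w_1=\bb$, $w_2=\bc\,\ba'$ and $w_3=\bb'\ba$. The lengths of $\bb,\bc,\ba',\bb',\ba$ are $i-1,p',q',p-i,q$, for some $1\le i\le p$. The whole word has $\sigma=q'(p-i)$, and
\[
(i-1)(p'+q'-1)+q'(p-i)\equiv(i-1)(p'-1)+(p-1)q'\pmod2.
\]
Therefore $\wt{f\circ g}=\sum_i(-1)^{(i-1)(p'-1)+(p-1)q'}u_i$, where $u_i$ is supported on these words and
\[
u_i(\bb\,\bc\,\ba'\,\bb'\,\ba)=|\bb_{(0)}|\,|\bc_{(0)}|\,z_{(0)}\,|\bb'_{(0)}|\;\phi\bigl(\bb_{(1)},|\bc_{(1)}|z_{(1)},\bb'_{(1)}\bigr)(\ba),
\qquad z=\psi(\bc_{(2)})(\ba').
\]
This says that $u_i=(-1)^{qq'}\ev_*T_{\Theta_i}$ for the map
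\begin{gather*}
\Theta_i:H^{\ot(i-1+p')}\ot H^{\ot(p-i)}\longrightarrow Z^{q'}(A,B\ot H)\ot Z^q(A,\Hom(H,B)),\\
\Theta_i(\bh,\bg,\bh')=\rho_*\psi(\bg_{(2)})\ot\bigl(h\mapsto\phi(\bh,|\bg_{(1)}|h,\bh')\bigr).
\end{gather*}
By Lemma~\ref{lem:move}, $u_i$ is a cocycle whose class corresponds to $(-1)^{qq'}\phi\diamond_i\psi$. Thus $\wt{f\circ g}$ represents $\phi\circ\psi$. Interchanging $f$ and $g$ completes the proof.
\end{proof}

\section{The Gerstenhaber structure of the \c{S}tefan spectral sequence}\label{sec:main}

\subsection{Identifying spectral sequences}

\begin{theorem}\label{thm:identify}
Let $B/A$ be a Tor-independent Galois extension, possibly with several objects. From the second page on, its Hochschild--Serre spectral sequence is naturally isomorphic to \eqref{eq:general}. The isomorphism is the identity on $\rmH^*(H,\HH^*(A,N))$ and on $\HH^*(B,N)$.
\end{theorem}

\begin{proof}
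Let $N\to I$ be an injective resolution and put $D=I^A=G(I)$. By Proposition~\ref{prop:compare}, we may replace the Hochschild complex by $\Hom_H(L,D)$.

Choose a Cartan--Eilenberg resolution $D\to J$ over $H$, where $J^{\bullet,t}$ resolves $D^t$. By definition, \eqref{eq:general} is the spectral sequence of the total complex of $J^H=\Hom_H(\bfk,J)$, filtered by the first index. Filter the total complex of $\Hom_H(L_u,J^{s,t})$ by $u+s$. Then
\[
\Hom_H(L,D)\longrightarrow\Hom_H(L,J)\longleftarrow J^H
\]
are filtered chain maps. Each $L_u$ is projective, and each $J^{s,\bullet}$ is a split complex. So on the $q$-th row of the first page these maps become
\[
\Hom_H(L,\rmH^q(D))\longrightarrow\Hom_H(L,\rmH^q(J))\longleftarrow\rmH^q(J)^H.
\]
Here $\rmH^q(J)$ is an injective resolution of $\rmH^q(D)$. These are therefore the quasi-isomorphisms comparing the two computations of $\Ext_H^*(\bfk,\rmH^q(D))$.

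The filtrations are finite in each degree, so we get isomorphisms on all later pages and on the filtered abutments. They are natural because the one on $\rmE_2$ is. All the complexes receive compatible maps from $D^H=\HH^0(B,I)$, which gives the assertion about $\HH^*(B,N)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $H$ be any Hopf algebra and $B$ any right $H$-comodule algebra.
\begin{itemize}
\item[(a)] The spectral sequence \eqref{eq:general} is a functorial multiplicative convergent spectral sequence.
\item[(b)] For $N=B$, it is a spectral sequence of Gerstenhaber algebras converging to $\HH^*(B)$.
\item[(c)] The product and bracket on $\rmE_2$ are given by Theorem~\ref{thm:formulas}, with $\calH^*(N)=\HH^*(\wh A,\wh N)$.
\item[(d)] Suppose that $B/A$ is Galois and Tor-independent, for example Galois and flat on one side. Then \eqref{eq:general} has the form \eqref{eq:Stefan}, and (c) holds with $\HH^*(A,N)$ and its usual exterior product. From the second page on, \eqref{eq:general} is the Hochschild--Serre spectral sequence of $B/A$, with its product and bracket.
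\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:Morita}(a), the extension $\wh B/\wh A$ is Galois and Tor-independent. By Proposition~\ref{prop:Morita}(b) and Theorem~\ref{thm:identify}, \eqref{eq:general} is isomorphic to its Hochschild--Serre spectral sequence with coefficients in $\wh N$. The induced isomorphism of abutments is restriction, which preserves products and brackets by Proposition~\ref{prop:Morita}(c). Parts (a)--(c) now follow from Theorems~\ref{thm:HS} and~\ref{thm:formulas}.

For (d), restriction $C^*(\wh B,\wh N)\to C^*(B,N)$ preserves the filtrations, because $\wh A(\bfk,\bfk)=A$. It also commutes with $\Psi$. On $\rmE_1$ it is therefore induced by restriction $\HH^*(\wh A,\wh N)\to\HH^*(A,N)$. This map is an isomorphism, since \eqref{eq:zigzag} identifies both sides with the cohomology of $G(I)$. Hence the two Hochschild--Serre spectral sequences are isomorphic, together with their products and brackets. Now apply Theorem~\ref{thm:formulas} to $B/A$.
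\end{proof}

Part (b) shows in particular that all pages from the second on are graded commutative. This makes the classical arguments of Evens \cite{Eve} and Quillen \cite{Qui} available.

\begin{corollary}\label{cor:fg}
Suppose that $\rmH^p(H,-)=0$ for $p>c$. Let $B$ be any right $H$-comodule algebra, and let $\kappa:\HH^*(B)\to\calH^*(B)^H$ be the edge homomorphism.
\begin{itemize}
\item[(a)] We have $(\ker\kappa)^{c+1}=0$.
\item[(b)] If $\operatorname{char}\bfk=\ell>0$, then $x^{\ell^c}\in\operatorname{im}\kappa$ for every homogeneous $x\in\calH^*(B)^H$.
\item[(c)] If $\operatorname{char}\bfk>0$ and the algebra $\rmH^*(H,\calH^*(B))$ is finitely generated, then so is $\HH^*(B)$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (a) holds because $\ker\kappa=F^1$ and $F^{c+1}=0$.

Let $x\in\rmE_r$ be bihomogeneous, with $r\ge2$. If $\ell=2$ or $x$ has even degree, commutativity gives $d_r(x^\ell)=\ell x^{\ell-1}d_rx=0$. Otherwise $x^2=0$. Since $d_r=0$ for $r>c$, the $\ell^c$-th power of every bihomogeneous element of $\rmE_2$ is a permanent cycle. This proves (b).

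For (c), let $\Lambda$ be generated by the $\ell^c$-th powers of finitely many bihomogeneous generators of $\rmE_2$. It is a finitely generated commutative algebra, and $\rmE_2$ is a finite $\Lambda$-module. The permanent cycles form a subalgebra containing $\Lambda$, which is therefore finite over $\Lambda$. Its quotient $\rmE_\infty$ is thus finitely generated. Lifts of its generators generate $\HH^*(B)$, as the filtration is finite in each degree.
\end{proof}

\subsection{Examples}

\begin{example}[\textbf{A Galois extension that is not faithfully flat}]
Let $H=\bfk[t]$ with $t$ primitive, and let $B=\bfk[x,y,u,v]/(xv-yu-1)$. Let $x$ and $y$ be coinvariant, and put
\[
\rho(u)=u\ot1+x\ot t,\qquad\rho(v)=v\ot1+y\ot t.
\]
This describes the $\mathbb G_a$-torsor $\mathrm{SL}_2\to\mathbb A^2\setminus\{0\}$. Since its base is open in $\mathbb A^2$, the algebra $B$ is flat and Galois over $A=\bfk[x,y]$. It is not faithfully flat, because $xB+yB=B$.

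Here $\HH^*(A,B)=B\ot\Lambda(\partial_x,\partial_y)$. The derivations $\partial_x$ and $\partial_y$ extend to $B$, as $B$ is smooth over $A$. So they are $H$-invariant, as are the elements of $B$, and $H$ acts trivially. Hence
\[
\rmE_2=\rmE_\infty=B\ot\Lambda(\partial_x,\partial_y,\theta),
\]
where $\theta\in\rmE_2^{1,0}$ takes the coefficient of $t$. With $D=x\partial_u+y\partial_v$, Theorem~\ref{thm:formulas}(b) gives
\[
[\theta,b\,\omega]=D(b)\,\omega\qquad(b\in B,\ \omega\in\Lambda(\partial_x,\partial_y)).
\]
In particular $[\theta,u]=x\ne0$, so $[F^1,F^0]\not\subseteq F^1$ in $\HH^*(B)$. The shift by $-1$ in Definition~\ref{def:ss}(b) is therefore necessary.
\end{example}

\begin{example}[\textbf{Crossed products, group and Lie algebra extensions}]
A crossed product $B=A\#_\sigma H$ with invertible cocycle is Galois and free as a left $A$-module, for any $H$ \cite[Chapters 7 and 8]{Mon}. Theorem~\ref{thm:main}(d) applies. For a normal subgroup $\Gamma_0\trianglelefteq\Gamma$ and for a Lie ideal $\mathfrak h\subseteq\mathfrak g$, it follows that
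\begin{gather*}
\rmH^p(\Gamma/\Gamma_0,\HH^q(\bfk\Gamma_0,\bfk\Gamma))\Longrightarrow\HH^{p+q}(\bfk\Gamma),\\
\rmH^p(\mathfrak g/\mathfrak h,\HH^q(U(\mathfrak h),U(\mathfrak g)))\Longrightarrow\HH^{p+q}(U(\mathfrak g))
\end{gather*}
are spectral sequences of Gerstenhaber algebras. Corollary~\ref{cor:fg} applies when $\Gamma/\Gamma_0$ has finite cohomological dimension, or when $\mathfrak g/\mathfrak h$ is finite-dimensional.
\end{example}

\begin{example}[\textbf{Arbitrary graded algebras}]
Let $B$ be graded by a group $\Gamma$, not necessarily strongly, and let $H=\bfk\Gamma$. Every object of $\wh A$ is a direct sum of one-dimensional comodules $\bfk_g$, and $\wh A(\bfk_g,\bfk_{g'})=B_{g^{-1}g'}$. Thus $\wh A$ is Morita equivalent to the Galois covering of $B$ defined by the grading \cite{CM}, and $\calH^*(N)$ is the Hochschild--Mitchell cohomology of that covering. So \eqref{eq:general} is a Cartan--Leray spectral sequence, as in \cite{CR,HSo}. By Theorem~\ref{thm:main}, for $N=B$ it is a spectral sequence of Gerstenhaber algebras.
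\end{example}

\begin{thebibliography}{CGGV12}

\bibitem[BM85]{BM} R. J. Blattner and S. Montgomery, \emph{A duality theorem for Hopf module algebras}, J. Algebra \textbf{95} (1985), 153--172.

\bibitem[Brz01]{Brz} T. Brzezi\'nski, \emph{The cohomology structure of an algebra entwined with a coalgebra}, J. Algebra \textbf{235} (2001), 176--202.

\bibitem[CGGV12]{CGGV} G. Carboni, J. A. Guccione, J. J. Guccione and C. Valqui, \emph{Cyclic homology of Brzezi\'nski's crossed products and of braided Hopf crossed products}, Adv. Math. \textbf{231} (2012); arXiv:1107.0951.

\bibitem[CM06]{CM} C. Cibils and E. N. Marcos, \emph{Skew category, Galois covering and smash product of a $k$-category}, Proc. Amer. Math. Soc. \textbf{134} (2006), 39--50.

\bibitem[CR05]{CR} C. Cibils and M. J. Redondo, \emph{Cartan--Leray spectral sequence for Galois coverings of linear categories}, J. Algebra \textbf{284} (2005), 310--325.

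\bibitem[Eve61]{Eve} L. Evens, \emph{The cohomology ring of a finite group}, Trans. Amer. Math. Soc. \textbf{101} (1961), 224--239.

\bibitem[GG02]{GG} J. A. Guccione and J. J. Guccione, \emph{Hochschild (co)homology of Hopf crossed products}, $K$-Theory \textbf{25} (2002); arXiv:math/0104075.

\bibitem[GV95]{GV} M. Gerstenhaber and A. A. Voronov, \emph{Homotopy G-algebras and moduli space operad}, Internat. Math. Res. Notices (1995), no.~3, 141--153.

\bibitem[HS53]{HS53} G. Hochschild and J.-P. Serre, \emph{Cohomology of group extensions}, Trans. Amer. Math. Soc. \textbf{74} (1953), 110--134.

\bibitem[HS07]{HSo} E. Herscovich and A. Solotar, \emph{Hochschild--Mitchell cohomology and Galois extensions}, J. Pure Appl. Algebra \textbf{209} (2007), 37--55.

\bibitem[Kay12]{Kay} A. Kaygun, \emph{Jacobi--Zariski exact sequence for Hochschild homology and cyclic (co)homology}, Homology Homotopy Appl. \textbf{14} (2012), 65--78.

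\bibitem[Kow15]{Kow} N. Kowalzig, \emph{Batalin--Vilkovisky algebra structures on (Co)Tor and Poisson bialgebroids}, J. Pure Appl. Algebra \textbf{219} (2015); arXiv:1305.2992.

\bibitem[LNZZ26]{LNZZ} L. Liu, H. Nie, G. Zhou and R. Zhu, \emph{\c{S}tefan spectral sequence for faithfully flat Hopf Galois extensions is multiplicative}, arXiv:2608.20900.

\bibitem[LRW25]{LRW} L. Liu, W. Ren and S. Wang, \emph{Cup products on Hochschild cohomology of Hopf--Galois extensions}, arXiv:2502.01967.

\bibitem[McC01]{McC} J. McCleary, \emph{A User's Guide to Spectral Sequences}, 2nd ed., Cambridge University Press, 2001.

\bibitem[Mit72]{Mit} B. Mitchell, \emph{Rings with several objects}, Adv. Math. \textbf{8} (1972), 1--161.

\bibitem[Mon93]{Mon} S. Montgomery, \emph{Hopf Algebras and Their Actions on Rings}, CBMS Regional Conference Series 82, Amer. Math. Soc., 1993.

\bibitem[Neg15]{Neg15} C. Negron, \emph{Spectral sequences for the cohomology rings of a smash product}, J. Algebra \textbf{433} (2015), 73--106.

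\bibitem[Neg19]{Neg19} C. Negron, \emph{Braided Hochschild cohomology and Hopf actions}, J. Noncommut. Geom. \textbf{13} (2019); arXiv:1511.07059.

\bibitem[Qui71]{Qui} D. Quillen, \emph{The spectrum of an equivariant cohomology ring I}, Ann. of Math. \textbf{94} (1971), 549--572.

\bibitem[Sak08]{Sak} K. Sakai, \emph{Poisson structures on the homology of the space of knots}, Geom. Topol. Monogr. \textbf{13} (2008), 463--482.

\bibitem[\c{S}te95]{Ste95} D. \c{S}tefan, \emph{Hochschild cohomology on Hopf Galois extensions}, J. Pure Appl. Algebra \textbf{103} (1995), 221--233.

\bibitem[Wei94]{Wei} C. A. Weibel, \emph{An Introduction to Homological Algebra}, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
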